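\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{bigtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{claim*}{Claim}
\newtheorem*{question*}{Question}
\theoremstyle{remark}
\newtheorem*{note*}{Note}

\newcommand{\sub}{\subseteq}
\newcommand{\ep}{\varepsilon}
\newcommand{\CM}{\mathcal M}
\newcommand{\CD}{\mathcal D}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\CW}{\mathcal W}
\newcommand{\CI}{\mathcal I}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\DeclareMathOperator{\dpr}{dp-rk}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\st}{st}

\title{In weakly o-minimal theories, $G/G^{00}$ is a Lie group}
\author{Claude}
\date{Autonomous unpublished manuscript}

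\begin{document}

\begin{abstract}
We show that $G/G^{00}$ is a compact Lie group for every group $G$ interpretable in a weakly o-minimal theory. If the theory has definable Skolem functions and $G$ has finitely satisfiable generics, then the dimension of this Lie group equals the dp-rank of $G$. This proves Pillay's Conjecture for groups interpretable in real closed valued fields and in $T$-convex fields. Without Skolem functions the equality of dimensions can fail.
\end{abstract}

\maketitle

\section{Introduction}

A group $G$ interpretable in a saturated NIP structure has a smallest type-definable subgroup $G^{00}$ of bounded index, and $G/G^{00}$ is a compact group in the logic topology. Pillay's Conjecture \cite{Pi}, now a theorem, identifies this group when the structure is o-minimal: it is a Lie group, and if $G$ is definably compact then it has the same dimension as $G$. The first assertion was proved in \cite{BOPP}. The second was proved over real closed fields in \cite{HPP}, using the cohomological count of torsion points by Edmundo and Otero \cite{EO}.

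Eleftheriou, Peterzil and Ramakrishnan \cite{EPR} showed that a group interpretable in an arbitrary o-minimal structure is definably isomorphic to a definable group, which can be placed in a product of group-intervals. They suggested using this to count torsion points and to treat Pillay's Conjecture with no ambient field or group. That program was completed in \cite{EMPRT}.

Here we go beyond o-minimality. A theory of linearly ordered structures is \emph{weakly o-minimal} if, in every model, every definable subset of the universe is a finite union of convex sets. The main examples are real closed valued fields and, more generally, the $T$-convex expansions of o-minimal fields \cite{DL}. The reduction of \cite{EPR} is not available for these structures, as the value group and the residue field show. Moreover, intervals are no longer definably connected, so the topological arguments of the o-minimal proof do not apply.

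\begin{question*}
Does Pillay's Conjecture hold for groups interpretable in weakly o-minimal theories?
\end{question*}

In this setting definable compactness is replaced by the following property from \cite{HPP}, which is equivalent to it in the o-minimal case.

\begin{defn}
$G$ has \emph{finitely satisfiable generics (fsg)} if there are a global type in $G$ and a small model in which all left translates of this type are finitely satisfiable.
\end{defn}

Two cases of the question are known, both by reduction to o-minimal groups. Eleftheriou \cite{El} treated groups definable in \emph{non-valuational} weakly o-minimal expansions of ordered groups. Chernikov \cite{Ch} proved that an fsg group definable \emph{in the field sort} of a real closed valued field is definably isomorphic to a semialgebraic group. For interpretable groups in such fields, Halevi, Hasson and Peterzil \cite{HHP} have developed a local theory of infinitesimal subgroups.

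\subsection{The Lie property}
The first half of the conjecture needs no further hypothesis.

\begin{bigtheorem}\label{lie}
If $G$ is interpretable in a weakly o-minimal theory, then $G/G^{00}$ is a compact Lie group.
\end{bigtheorem}

Finite dp-rank and a linear order are not enough for this. In Presburger arithmetic the quotient of the additive group is $\widehat{\ZZ}$.

\subsection{Dimension and torsion}
We measure an interpretable set by its dp-rank, which is the usual dimension in o-minimal structures. The second half of the conjecture turns out to depend on Skolem functions.

\begin{bigtheorem}\label{dim}
\leavevmode
\begin{enumerate}
\item Let $G$ be an fsg group interpretable in a weakly o-minimal theory which has definable Skolem functions, possibly over parameters. Then $\dim G/G^{00}=\dpr G$.
\item There is a weakly o-minimal theory with a definable fsg group $G$ such that $\dpr G=2$ and $G/G^{00}\cong\RR/\ZZ$.
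\end{enumerate}
\end{bigtheorem}

Real closed valued fields and $T$-convex fields have definable Skolem functions after naming one element \cite{vdD}. Hence both halves of the conjecture hold for every group interpretable in them. We also obtain connected components and a version of the Edmundo--Otero theorem.

\begin{bigtheorem}\label{torsion}
Let $G$ be interpretable in a weakly o-minimal theory.
\begin{enumerate}
\item $G$ has a smallest definable subgroup of finite index, and it satisfies the descending chain condition on type-definable subgroups of bounded index.
\item If $G$ is abelian and has no proper definable subgroup of finite index, then $G$ is divisible and $G[m]\cong(\ZZ/m\ZZ)^d$ for all $m\geq 1$, where $d=\dim G/G^{00}$. Under the hypotheses of Theorem \ref{dim}(1), $d=\dpr G$.
\end{enumerate}
\end{bigtheorem}

\subsection{}
The proofs use no topology on $G$ and no cohomology. Write $G=X/E$ with $X\sub M^n$, and restrict the map $G\to G/G^{00}$ to a definable curve. The result is a map from a linear order to a compact group, with one-sided limits at every cut. Our main step (Theorem \ref{jumps}) is that such a map has only finitely many jumps.

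The difficulty is that better approximations to $G^{00}$ may require more complicated formulas, while dp-rank constrains one formula at a time. We get around this with a covering result (Proposition \ref{cover}), which lets us detect the jumps of size greater than $\ep$ by a formula that does not depend on $\ep$. If there were infinitely many jumps, we could choose $n+1$ finite sets of them at widely separated scales, and their products would contradict $\dpr G\leq n$.

An induction on $n$ then shows that $G/G^{00}$ has only countably many path components, and Theorem \ref{lie} follows from a bound on torsion. For Theorem \ref{dim}, we cover an open subset of $G/G^{00}$ by a product of exactly $\dim G/G^{00}$ definable curves and apply compact domination.

Several ideas come from earlier work. Products of sets at separated scales were used against finite dp-rank by Dolich and Goodrick \cite{DG}. Lemma \ref{basic} is a version for subsets of chain conditions on normal subgroups such as those in \cite{CKS}. The minimax argument in Proposition \ref{cover} follows Alon and Kleitman \cite{AK}. Torsion is used to bound the dimension as in \cite{BOPP}, and the o-minimal structure of Section 6 is modelled on \cite[Section 8]{HP}.

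\medskip
{\bf On the structure of the paper:} Section 2 collects what we need about NIP theories. Section 3 proves the covering result, and Section 4 applies it to jumps. Theorems \ref{lie} and \ref{torsion} are proved in Section 5, and Theorem \ref{dim} in Section 6. The Appendix constructs a linear order on every interpretable set.

\section{Model theoretic preliminaries}

We work in a sufficiently saturated model $\CM=\langle M,<,\ldots\rangle$ of a weakly o-minimal theory. From now on ``definable'' means definable in $\CM^{eq}$ with parameters. Fix a group $G=X/E$, where $X\sub M^n$ and $n\geq 1$, and write
\[
\sigma:X\to G,\qquad \pi:G\to C=G/G^{00}
\]
for the quotient maps. A subset of $C$ is closed when its preimage in $G$ is type-definable. The image of a definable set is closed. If $A\sub U\sub C$, with $A$ closed and $U$ open, then some definable set lies between $\pi^{-1}(A)$ and $\pi^{-1}(U)$. See \cite{Guide} for these facts and for background on NIP.

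\subsection{Dp-rank and uniform families}

A family $\CD$ of subsets of a set $S$ has \emph{depth at least $m$} if for every $r$ there are $D_{l,i}\in\CD$, for $l<m$ and $i<r$, with the following property: for every $\tau:m\to r$ some $z\in S$ satisfies
\[
z\in D_{l,i}\iff i=\tau(l)\qquad(l<m,\ i<r).
\]
The dp-rank of a definable set is the supremum of the depths of its definable families of subsets. It does not increase under definable surjections, and the dp-rank of a finite union is the maximum of the dp-ranks. Weakly o-minimal theories are dp-minimal \cite{DGL}, so $\dpr M^k\leq k$ by subadditivity \cite{KOU}. In particular $\dpr G\leq n$.

\begin{defn}
A family $\CD$ of subsets of a definable set $S$ is \emph{uniform} if there is a definable family $\{S_b\}$ such that, for every $D\in\CD$ and every finite $F\sub S$, some $b$ satisfies $S_b\cap F=D\cap F$. A set $D$ is \emph{externally definable} if $\{D\}$ is uniform.
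\end{defn}

By compactness, a family is uniform exactly when its members are traces on $\CM$ of instances of a single formula, with parameters in an elementary extension.

\begin{fact}[{\cite[Theorem 11]{CS}}]\label{honest}
In an NIP theory, for every formula $\varphi(x;y)$ there is a formula $\chi(x;z)$ with the following property. For every set $A$ with at least two elements, every tuple $b$ and every finite $F\sub\varphi(A;b)$, there is a tuple $a$ from $A$ with $F\sub\chi(A;a)\sub\varphi(A;b)$.
\end{fact}

\begin{lemma}\label{unif}
\leavevmode
\begin{enumerate}
\item Let $\CD_1,\ldots,\CD_k$ be uniform, and let $\psi(x;y)$ be a formula with new predicates $P_1,\ldots,P_k$. As each $P_i$ ranges over $\CD_i$ and $b$ varies, the sets defined in $\CM$ by $\psi(x;b)$ form a uniform family.
\item The closure of a uniform family under pointwise limits is uniform. The family of all convex subsets of $M$ is uniform.
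\item A uniform family has finite VC-dimension. If it consists of subsets of $M$, then each member is a finite union of convex sets. If it consists of subsets of $G$, then its depth is at most $\dpr G$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), Boolean operations and substitutions are immediate, so consider a projection. Let $D$ be the trace of $\varphi(x,x';b)$ and let $F$ be a finite set of values of $x$. Choose a point of $D$ above each element of $F$ which lies in the projection of $D$. Fact \ref{honest}, with $A=\CM^{eq}$, gives a subset of $D$ which contains these points and is defined by some $\chi(x,x';a)$. Then $\exists x'\chi(x,x';a)$ agrees on $F$ with the projection of $D$, and $\chi$ depends only on $\varphi$.

Part (2) follows from the definition, since a convex set agrees with an interval on each finite set. For (3), observe that a shattered finite set, a given number of convex components, and an array as in the definition of depth are each witnessed by finitely many points. So they pass to the approximating definable family. In that family the number of convex components is bounded, by compactness.
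\end{proof}

We will use (1) without further mention.

\subsection{Torsion in abelian groups}

\begin{fact}[{\cite[Section 5]{HP}}]\label{fgen}
A definable abelian group $A$ in an NIP theory has a global type which is invariant under translation by $A^{00}$.
\end{fact}

\begin{lemma}\label{ab}
Let $A$ be a definable abelian group and $m\geq1$. Then $A[m]$ and $A/mA$ are finite, and the quotient map induces an isomorphism $A[m]\to(A/A^{00})[m]$.
\end{lemma}
\begin{proof}
We first show that $A^{00}$ is torsion-free. Suppose that $a\in A^{00}$ has finite order $k>1$. By Lemma \ref{order}, $A$ has a definable linear order. Let $D$ be the set of least elements of the cosets of $\langle a\rangle$. The sets $D+ia$, for $i<k$, partition $A$, so no global type is invariant under $a$. This contradicts Fact \ref{fgen}.

Hence a definable abelian group $B$ of finite exponent has $B^{00}=0$, and so it is finite. This applies to $A[m]$ and to $A/mA$. The type-definable group $mA^{00}$ has bounded index in $mA$, and therefore in $A$. Thus $mA^{00}=A^{00}$. Since $A^{00}$ is divisible and torsion-free, the last assertion follows.
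\end{proof}

\section{Covering small sets}

In this section and the next we assume that $C$ is metrizable, and we fix a bi-invariant metric $\rho$ on it. For a nonempty set $Z\sub G$ let
\[
\|Z\|=\sup_{z\in Z}\rho(\pi(z),1),\qquad
Z^\sharp=\{g^{-1}z^{-1}z'g:\ z,z'\in Z,\ g\in G\}.
\]
The set $Z^\sharp$ contains $1$, is symmetric and is invariant under conjugation. Sets of this form therefore commute with one another. Also $\|Z^\sharp\|\leq\diam\pi(Z)$.

\begin{defn}
For $Z,W\sub G$, we say that $Z$ is \emph{$K$-bounded by $W$} if for all $z_0,\ldots,z_K\in Z$ there are $i<i'$ with $z_i^{-1}z_{i'}\in W$.
\end{defn}

\begin{lemma}\label{basic}
For every uniform family of nonempty subsets of $G$ there is $K$ such that, among any members $Z_0,\ldots,Z_n$ of the family, some $Z_l$ is $K$-bounded by $\prod_{k\neq l}Z_k^\sharp$.
\end{lemma}
\begin{proof}
Suppose that $Z_0,\ldots,Z_n$ violate the conclusion for $K$, and put $W_l=\prod_{k\neq l}Z_k^\sharp$. Choose $z_{l,0},\ldots,z_{l,K}\in Z_l$ with $z_{l,i}^{-1}z_{l,i'}\notin W_l$ whenever $i\neq i'$. Set
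\[
D_{l,i}=Z_0\cdots Z_{l-1}\,z_{l,i}\,Z_{l+1}\cdots Z_n .
\]
The element $z=z_{0,\tau(0)}\cdots z_{n,\tau(n)}$ belongs to $D_{l,\tau(l)}$ for every $l$. Suppose that it also belongs to $D_{l,i}$. This gives a second factorization of $z$, and we pass from the first to the second one factor at a time. Changing the $k$-th factor multiplies the product on the right by an element of $Z_k^\sharp$. For $k=l$ this element is a conjugate of $z_{l,\tau(l)}^{-1}z_{l,i}$. As the two products are equal, $z_{l,\tau(l)}^{-1}z_{l,i}\in W_l$, and so $i=\tau(l)$.

The sets $D_{l,i}$ lie in a uniform family which does not depend on $K$. If no $K$ worked, this family would have depth at least $n+1$, contrary to Lemma \ref{unif}(3).
\end{proof}

In the next statement the fibres with small image in $C$ need not form a definable family. The point is that they can all be bounded by one small set, whose complexity does not depend on $\delta$.

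\begin{prop}\label{cover}
Let $\CZ$ be a uniform family of subsets of $M^k\times G$. There are $K$ and a uniform family $\CW$ of symmetric subsets of $G$ containing $1$, with the following property. For every $Z\in\CZ$ and $\delta>0$ there is $W\in\CW$ such that $\|W\|\leq n\delta$ and every nonempty fibre $Z_b$ with $\diam\pi(Z_b)\leq\delta$ is $K$-bounded by $W$.
\end{prop}
\begin{proof}
Let $K$ be given by Lemma \ref{basic} for the nonempty fibres of the members of $\CZ$. For $Z\in\CZ$ and $\bar b=(b_1,\ldots,b_n)$, put $W_{\bar b}=Z_{b_1}^\sharp\cdots Z_{b_n}^\sharp$. Say that $\bar b$ \emph{controls} $b$ if $Z_b$ is $K$-bounded by $W_{\bar b}$. This does not depend on the order of the $b_i$. As $Z$ and $b$ vary, the sets $\{\bar b:\bar b\text{ controls }b\}$ form a uniform family, of VC-dimension $v$, say.

Fix $Z$ and $\delta$, and let $B$ be the set of all $b$ with $Z_b\neq\emptyset$ and $\diam\pi(Z_b)\leq\delta$. If $B$ is empty we take $W=\{1\}$. Otherwise let $B_0\sub B$ be finite and nonempty.

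Given a probability measure on $B_0$, choose $b_0,\ldots,b_n$ independently according to it. One of these is controlled by the others. By symmetry, $(b_1,\ldots,b_n)$ controls $b_0$ with probability at least $1/(n+1)$. Thus for every measure on $B_0$ some $\bar b\in B_0^n$ controls a set of measure at least $1/(n+1)$. By the minimax theorem there is a probability measure on $B_0^n$ for which each $b\in B_0$ is controlled with probability at least $1/(n+1)$.

We now use the $\ep$-net theorem \cite[Section 10.2]{Ma}: given a family of VC-dimension at most $v$ on a finite probability space, there are $m=m(v,\ep)$ points such that every member of measure at least $\ep$ contains one of them. It yields $\bar b_1,\ldots,\bar b_m\in B_0^n$ such that each $b\in B_0$ is controlled by one of them, with $m$ depending only on $v$ and $n$. Put $W(B_0)=W_{\bar b_1}\cup\cdots\cup W_{\bar b_m}$. Then $\|W(B_0)\|\leq n\delta$, and these sets lie in a uniform family which is independent of $Z$, $\delta$ and $B_0$.

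Let $W$ be the pointwise limit of the $W(B_0)$ along an ultrafilter which contains $\{B_0:b\in B_0\}$ for each $b\in B$. Then $W$ is symmetric, contains $1$ and satisfies $\|W\|\leq n\delta$. Let $b\in B$ and $z_0,\ldots,z_K\in Z_b$. For almost all $B_0$, one of the finitely many elements $z_i^{-1}z_{i'}$ with $i<i'$ lies in $W(B_0)$. Hence one of them lies in $W$. By Lemma \ref{unif}(2), the sets $W$ obtained in this way form a uniform family.
\end{proof}

\section{Tame maps and their jumps}

\subsection{Definitions and basic properties}

Let $J$ be a nonempty linear order. A map $f:J\to C$ is \emph{regulated} if for every $\delta>0$ there is a partition of $J$ into finitely many convex sets whose images have diameter at most $\delta$. We call this a \emph{$\delta$-partition}.

Let $S\sub J$ be nonempty. If finitely many convex sets cover $J$, then one of them contains a nonempty initial segment of $S$. Hence a regulated map $f$ has a limit along the nonempty initial segments of $S$. We denote it by $f(\inf S)$, and define $f(\sup S)$ symmetrically.

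A \emph{cut} of $J$ is a partition into a nonempty initial segment $J^-$ and a nonempty final segment $J^+$. Its \emph{size} is $\rho(f(\sup J^-),f(\inf J^+))$. A \emph{jump} is a cut of positive size. A jump of size greater than $\delta$ must lie between two pieces of any $\delta$-partition, so there are only finitely many of these.

\begin{lemma}\label{peano}
If $f:J\to C$ is regulated and has no jumps, then $\Cl(f(J))$ is path-connected.
\end{lemma}
\begin{proof}
Let $J'\sub J$ be nonempty and convex. For consecutive pieces of a $\delta$-partition of $J'$, the closures of their images meet, because the cut between them is not a jump. So any two points of the compact set $\Cl(f(J'))$ are joined within it by a chain with steps of length at most $\delta$, for every $\delta$. Hence this set is connected.

It follows that $\Cl(f(J))$ is a metric continuum which, for every $\delta$, is a finite union of continua of diameter at most $\delta$. By the theorems of Sierpi\'nski and Hahn--Mazurkiewicz, such a space is a continuous image of $[0,1]$; see \cite[Chapter VIII]{Na}.
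\end{proof}

Since $C$ is compact and metrizable, for every $\delta$ the group $G$ is a finite union of definable sets whose images under $\pi$ have diameter at most $\delta$. Fix a countable language $L_0$ of definable relations and constants which contains $<$ and defines $X$, $G$ and such sets for every $\delta=1/k$. We write \emph{$0$-definable} for definable in $L_0$ without further parameters. There are only countably many $0$-definable sets.

\begin{defn}
Let $Y\sub M^j$ be $0$-definable. A map $\kappa:Y\to C$ is \emph{tame} if the following hold.
\begin{enumerate}
\item[(i)] For every $\delta>0$, $Y$ has a partition into finitely many $0$-definable sets whose images have diameter at most $\delta$.
\item[(ii)] There is a uniform family $\{R_\ep:\ep>0\}$ of subsets of $Y\times G$ such that, for all $y\in Y$, the fibre $R_\ep(y)$ is nonempty and $\rho(\pi(g),\kappa(y))\leq\ep$ for all $g\in R_\ep(y)$.
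\end{enumerate}
\end{defn}

If $g:Y\to G$ is $0$-definable then $\pi\circ g$ is tame, with the graph of $g$ serving as every $R_\ep$. We need the more general notion in order to take limits.

Let $\kappa$ be tame, with $j\geq1$. We write the points of $Y$ as $(x,t)$, with $t\in M$. The nonempty fibres $Y_x\sub M$ are called \emph{lines}, and we put $\kappa_x(t)=\kappa(x,t)$. Convex subsets and intervals $[s,t]$ of a line are taken relative to that line. By (i) and weak o-minimality, $\kappa_x$ is regulated and has $\delta$-partitions which are $L_0$-definable over $x$. Hence \emph{each jump of $\kappa_x$ is $L_0$-definable over $x$}.

\subsection{A uniform notion of closeness}

Put $c=6n+4$. A \emph{clique} for a relation is a set in which every two elements are related.

\begin{lemma}\label{gauge}
Let $\kappa:Y\to C$ be tame. There is a uniform family of subsets of $M^{j-1}\times M\times M$, indexed by $\ep>0$, which gives on each line $Y_x$ a reflexive and symmetric relation $\approx_\ep$ such that:
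\begin{enumerate}
\item[(a)] if $s\leq t$ and $s\approx_\ep t$, then $\diam\kappa_x([s,t])\leq c\ep$;
\item[(b)] $Y_x$ is a finite union of convex $\approx_\ep$-cliques.
\end{enumerate}
\end{lemma}
\begin{proof}
For $s\leq t$ in $Y_x$ put $Z^\ep_{x,s,t}=\bigcup_{u\in[s,t]}R_\ep(x,u)$. These are the fibres of a uniform family of sets $Z^\ep\sub M^{j+1}\times G$. Take $K$ and $\CW$ from Proposition \ref{cover}, and let $W_\ep\in\CW$ correspond to $Z^\ep$ and $\delta=3\ep$. Thus $\|W_\ep\|\leq3n\ep$, and $Z^\ep_{x,s,t}$ is $K$-bounded by $W_\ep$ whenever $\diam\kappa_x([s,t])\leq\ep$.

For $u\in Y_x$ let
\[
N(u)=\{t\in Y_x:\ R_\ep(x,u)^{-1}R_\ep(x,t)\cap W_\ep\neq\emptyset\}.
\]
The relation $t\in N(u)$ is reflexive and symmetric, and it implies that $\rho(\kappa_x(t),\kappa_x(u))\leq(3n+2)\ep$. Declare $s\approx_\ep t$ if the closed interval between $s$ and $t$ is contained in some $N(u)$. This defines a uniform family, and (a) holds.

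For (b), let $J$ be a piece of an $\ep$-partition of $Y_x$. Given $t_0<\cdots<t_K$ in $J$, choose $z_i\in R_\ep(x,t_i)$. These elements lie in $Z^\ep_{x,t_0,t_K}$, so $t_{i'}\in N(t_i)$ for some $i<i'$. A maximal subset of $J$ whose distinct elements satisfy $t\notin N(u)$ therefore has at most $K$ elements. Hence $J$ is covered by at most $K$ sets $N(u)$. By Lemma \ref{unif}(3), each $N(u)$ is a finite union of convex sets, and each of these is an $\approx_\ep$-clique.
\end{proof}

\begin{lemma}\label{limit}
Let $\kappa:Y\to C$ be tame and let $S\sub Y$ be $0$-definable. Then the map $\kappa^S(x)=\kappa_x(\inf S_x)$, defined on the projection of $S$ to $M^{j-1}$, is tame.
\end{lemma}
\begin{proof}
Take a partition $Y=\bigcup_iY_i$ as in (i). For each $x$ in the projection, exactly one $(Y_i)_x$ contains a nonempty initial segment of $S_x$. This is a $0$-definable condition on $x$, and it implies that $\kappa^S(x)\in\Cl(\kappa(Y_i))$. So (i) holds for $\kappa^S$.

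For (ii), let $I_\ep(x)$ be the set of all $t\in S_x$ such that $s\approx_\ep t$ for every $s\in S_x$ with $s\leq t$. It is nonempty by Lemma \ref{gauge}(b). By (a), $\kappa_x$ takes values within $c\ep$ of $\kappa^S(x)$ on this set. Hence $\pi$ maps $\bigcup_{t\in I_\ep(x)}R_\ep(x,t)$ to within $(c+1)\ep$ of $\kappa^S(x)$. These relations form a uniform family, and we finish by rescaling $\ep$.
\end{proof}

\subsection{Finiteness of the jumps}

\begin{theorem}\label{jumps}
If $\kappa$ is tame, then every $\kappa_x$ has only finitely many jumps.
\end{theorem}
\begin{proof}
Fix $x$ and write $f=\kappa_x$. Let $J$ be a nonempty convex subset of $Y_x$. An \emph{$\ep$-break} of $J$ is a nonempty final segment $H$ of $J$ such that no point of $J\setminus H$ is $\approx_\ep$-related to a point of $H$. By Lemma \ref{gauge}(a), the upper side of a jump in $J$ of size greater than $c\ep$ is an $\ep$-break. By (b), there are only finitely many $\ep$-breaks, since a break cannot split the part of a clique which lies in $J$. Let
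\[
\Phi(J,\ep)=\{f(\inf H):H\text{ is an $\ep$-break of }J\}.
\]

\begin{claim*}
There is a uniform family of sets $P(J,\ep,\eta)\sub G$, for all such $J$ and all $\ep,\eta>0$, such that each point of $\pi(P(J,\ep,\eta))$ is within $(c+1)\eta$ of a point of $\Phi(J,\ep)$, and conversely.
\end{claim*}

\begin{proof}[Proof of Claim]
For $t\in J$, let $H_t$ be the smallest final segment of $J$ which contains $\{s\in J:s\leq t,\ s\approx_\ep t\}$. Let $F$ be the set of all $t\in J$ such that $H_t$ is an $\ep$-break, and $s\approx_\eta t$ for every $s\in H_t$ with $s\leq t$. The set $F$ is defined from $J$, $\approx_\ep$ and $\approx_\eta$ by a fixed formula. So the sets $P(J,\ep,\eta)=\bigcup_{t\in F}R_\eta(x,t)$ form a uniform family.

If $t\in F$, then $f(t)$ is within $c\eta$ of $f(\inf H_t)\in\Phi(J,\ep)$. Conversely, let $H$ be an $\ep$-break. By Lemma \ref{gauge}(b) there is $t\in H$ such that $\{s\in H:s\leq t\}$ is a clique for both $\approx_\ep$ and $\approx_\eta$. Then $H_t=H$ and $t\in F$. The claim follows.
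\end{proof}

Suppose now that $f$ has infinitely many jumps. Their sizes take infinitely many values, and hence so does one of the two one-sided limits at the jumps. After reversing the order if necessary, we may assume that this is the limit $f(\inf J^+)$ from above.

Fix $r\geq2$. For every $\delta$, some piece $J$ of a $\delta$-partition contains $r$ jumps with distinct limits from above. For small $\ep$, the set $\Phi(J,\ep)$ then has at least $r$ elements and has diameter at most $\delta$. We can therefore choose, one after another, finite sets $\Phi_l=\Phi(J_l,\ep_l)$ for $l=0,\ldots,n$, each with at least $r$ elements, such that
\[
n\cdot\diam\Phi_k<\min\{\rho(p,p'):p,p'\in\Phi_l,\ p\neq p'\}\qquad\text{for all }l<k .
\]

The product map $\Phi_0\times\cdots\times\Phi_n\to C$ is injective. Indeed, if two tuples first differ at the index $l$, then bi-invariance gives
\[
\rho(p_0\cdots p_n,\,p'_0\cdots p'_n)\geq\rho(p_l,p'_l)-\sum_{k>l}\rho(p_k,p'_k)>0 .
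\]
Choose $\eta$ so small that distinct products are more than $2(n+1)(c+1)\eta$ apart, and let $P_l=P(J_l,\ep_l,\eta)$. For each $p\in\Phi_l$ choose $a_{l,p}\in P_l$ with $\pi(a_{l,p})$ within $(c+1)\eta$ of $p$, and put
\[
D_{l,p}=P_0\cdots P_{l-1}\,a_{l,p}\,P_{l+1}\cdots P_n .
\]

The element $z=a_{0,p_0}\cdots a_{n,p_n}$ lies in $D_{l,p_l}$. Suppose that it lies in $D_{l,p}$. Then $\pi(z)$ is within $(n+1)(c+1)\eta$ of $p_0\cdots p_n$, and also of a product from $\Phi_0\times\cdots\times\Phi_n$ whose $l$-th factor is $p$. The two products must be equal, and so $p=p_l$.

The sets $D_{l,p}$ belong to a uniform family which does not depend on $r$. That family has depth at least $n+1$, contradicting Lemma \ref{unif}(3).
\end{proof}

\begin{cor}\label{countable}
$C$ has only countably many path components.
\end{cor}
\begin{proof}
We show by induction on $j$ that the image of a tame map $\kappa:Y\to C$, with $Y\sub M^j$, meets only countably many path components. The result then follows by taking $\kappa=\pi\circ\sigma$.

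The case $j=0$ is trivial. Let $(x,t)\in Y$. The jumps of $\kappa_x$ are finite in number and $L_0$-definable over $x$. So there is a $0$-definable $S\sub Y$ such that $S_x$ is convex in $Y_x$, contains $t$ and has no jumps. By Lemma \ref{peano}, $\kappa(x,t)$ and $\kappa^S(x)$ lie in the same path component. There are only countably many maps $\kappa^S$, and by Lemma \ref{limit} the induction hypothesis applies to each of them.
\end{proof}

\section{The quotient is a Lie group}

We need some classical facts about compact groups; see \cite[Chapters 8 and 9]{HM}.

\begin{fact}\label{compact}
\leavevmode
\begin{enumerate}
\item A path-connected compact metrizable abelian group is isomorphic to $(\RR/\ZZ)^k$ for some $k\leq\aleph_0$.
\item A connected compact metrizable abelian group has a dense cyclic subgroup.
\item A connected compact group has a closed connected abelian subgroup whose conjugates cover the group.
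\end{enumerate}
\end{fact}

\begin{proof}[Proof of Theorem \ref{lie}]
We first reduce to a countable language. If $C$ is not a Lie group, then by the Peter--Weyl theorem it has a strictly descending sequence of closed normal subgroups with Lie quotients. The quotient of $C$ by their intersection is metrizable and is not a Lie group. Its kernel in $G$ is an intersection of countably many definable sets. Pass to a countable reduct, with constants, which contains $<$ and defines $G$ and these sets. It is weakly o-minimal, and its $G/G^{00}$ maps onto the above quotient, so we still have a counterexample.

We may therefore assume that the language is countable. Then $H/H^{00}$ is metrizable for every definable group $H$, and Sections 3 and 4 apply to all such groups.

The path component of $1$ in $C$ is a subgroup. It is analytic, being a continuous image of the Polish space of paths starting at $1$. By Corollary \ref{countable} it has countable index, so it is not meagre, and by Pettis's theorem it is open. Thus \emph{the identity component $C^0$ is open and path-connected}. It remains to show that $C^0$ is a Lie group.

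Assume first that $G$ is abelian. Then $C^0\cong(\RR/\ZZ)^k$ by Fact \ref{compact}(1). By Lemma \ref{ab} the group $C[2]$ is finite, so $k$ is finite.

In general, let $P\sub C^0$ be as in Fact \ref{compact}(3), and choose $a\in G$ such that $\pi(a)$ generates a dense subgroup of $P$. Let $A$ be the centre of the centralizer of $a$ in $G$. It is a definable abelian group containing $a$, so the closed group $\pi(A)$ contains $P$. Since $A^{00}\sub A\cap G^{00}$, the group $\pi(A)$ is a continuous homomorphic image of $A/A^{00}$. By the abelian case, $P$ is a Lie group.

Take a neighbourhood $U$ of $1$ in $C^0$ such that $U\cap P$ contains no nontrivial subgroup. By the Peter--Weyl theorem, $U$ contains a closed normal subgroup $N$ of $C^0$ such that $C^0/N$ is a Lie group. We have $N\cap P=\{1\}$, and every element of $N$ is conjugate to an element of $N\cap P$. Hence $N$ is trivial.
\end{proof}

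\begin{proof}[Proof of Theorem \ref{torsion}]
The type-definable subgroups of bounded index in $G$ correspond to the closed subgroups of $C$, and the definable subgroups of finite index correspond to the open ones. So (1) follows from Theorem \ref{lie}.

In (2), the group $C$ is a torus of dimension $d$. By Lemma \ref{ab}, $mG$ has finite index, so $mG=G$, and $G[m]\cong C[m]\cong(\ZZ/m\ZZ)^d$. The last sentence of (2) is Theorem \ref{dim}(1), which we prove next.
\end{proof}

\section{The dimension of the quotient}

Until Section \ref{example} we assume that $G$ has fsg and that the theory has definable Skolem functions over parameters. Let $d$ be the dimension of the Lie group $C$. Since $C$ is metrizable, Section 4 applies. We enlarge $L_0$, keeping it countable, so that every $0$-definable subset of $M^j$ has a $0$-definable section over its projection to $M^{j-1}$.

\subsection{External definability of $G^{00}$}

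Weakly o-minimal theories are distal \cite{Si}, and distality passes to $\CM^{eq}$ \cite{ACGZ}. We use two consequences.

\begin{fact}\label{distal}
\leavevmode
\begin{enumerate}
\item For every definable family $\CD$ of subsets of $G$ there is a definable family $\CD'$ with the following property. Given finitely many members of $\CD$, the group $G$ is a finite union of members of $\CD'$, each of which is contained in or disjoint from each of the given sets.
\item \emph{(Compact domination)} For every definable $Z\sub G$, the closed set $\pi(Z)\cap\pi(G\setminus Z)$ has Haar measure zero.
\end{enumerate}
\end{fact}

Part (1) is \cite[Theorem 21]{CS}. Part (2) holds because the invariant measure on an fsg group is generically stable, hence smooth by distality \cite{Si}, and smoothness gives compact domination; see \cite{HPS} and \cite[Chapter 8]{Guide}. It follows from (2) that:
\begin{equation}\label{dom}
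\begin{array}{l}
\text{if $Z$ is definable and $\pi(Z)$ has interior, then}\\
\text{$Z\supseteq\pi^{-1}(U)$ for some nonempty open $U\sub C$.}
\end{array}
\end{equation}
In this case finitely many translates of $Z$ cover $G$, so $\dpr Z=\dpr G$. If $d=0$, then (\ref{dom}) applied to $Z=\{1\}$ shows that $G$ is finite, and Theorem \ref{dim}(1) holds. So we assume that $d\geq1$.

\begin{lemma}\label{ext}
$G^{00}$ is externally definable.
\end{lemma}
\begin{proof}
Since $C$ is a Lie group, there is a definable $D\supseteq G^{00}$ such that $\pi(D)$ contains no nontrivial subgroup. The set $U=C\setminus\pi(G\setminus D)$ is an open neighbourhood of $1$, and $\pi(D)\setminus U$ has measure zero.

Suppose that $\gamma\in C$ and $U\gamma\sub\pi(D)$. The open set $U\gamma\setminus\Cl(U)$ has measure zero, so it is empty. Hence $\Cl(U)\gamma\sub\Cl(U)$, and $\pi(D)$ contains the closure of $\{\gamma^k:k\geq0\}$. This closure is a group, so $\gamma=1$.

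Consequently, for any $p\neq p'$ in $C$ there is $g\in G$ with $\pi(g)p\in U$ and $\pi(g)p'\notin\pi(D)$. This is an open condition on $(p,p')$. By compactness, for each $\delta>0$ there are finitely many left translates of $D$ which separate all $z,z'\in G$ with $\rho(\pi(z),\pi(z'))\geq\delta$.

By Fact \ref{distal}(1), $G$ is then a finite union of members of a fixed definable family, whose images have diameter at most $\delta$. One of these closed images has interior. By (\ref{dom}), the corresponding set has a left translate $V_\delta\supseteq G^{00}$, and $\|V_\delta\|\leq\delta$. The sets $V_{1/k}$ belong to one definable family and converge pointwise to $G^{00}$. Now apply Lemma \ref{unif}(2).
\end{proof}

\subsection{Curves}

For a definable map $\ell:J\to G$, with $J\sub M$ definable, the map $\pi\circ\ell$ is regulated. We call $\ell$ a \emph{curve} if $\pi\circ\ell$ is nonconstant and has no jumps. The pointwise inverse of a curve is a curve. The image $\pi(\ell(J))$ of a curve is closed, and it is path-connected by Lemma \ref{peano}.

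\begin{lemma}\label{product}
There are curves $\ell_i:J_i\to G$, for $i=1,\ldots,r$, such that $\pi(\ell_1(J_1)\cdots\ell_r(J_r))$ has interior.
\end{lemma}
\begin{proof}
Let $\Lambda$ be the subgroup of $C$ generated by the elements $\pi(\ell(s)^{-1}\ell(t))$, for all curves $\ell$. We show by induction on $j$ that if $g:Y\to G$ is $0$-definable, with $Y\sub M^j$, then $\pi(g(Y))$ meets only countably many left cosets of $\Lambda$.

The case $j=0$ is trivial. Given $(x,t)\in Y$, Theorem \ref{jumps} provides a $0$-definable $S\sub Y$ such that $t\in S_x$ and $\pi(g(x,-))$ has no jumps on $S_x$. Let $h$ be a $0$-definable section of $S$. Then $\pi(g(x,t))\in\pi(g(x,h(x)))\Lambda$. The induction hypothesis applies to each of the countably many maps $x\mapsto g(x,h(x))$, and this completes the induction. Taking $g=\sigma$, we see that $\Lambda$ has countable index.

The subgroup of $\Lambda$ generated by finitely many curves is path-connected. By Yamabe's theorem \cite{Ya} it is a connected immersed Lie subgroup of $C$. Such a subgroup of maximal dimension contains all the others, so it equals $\Lambda$. Hence $C$ is covered by countably many translates of finite products of images of curves. These sets are compact, and one of them has interior by Baire's theorem.
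\end{proof}

Given a curve $\ell:J\to G$, write $s\sim t$ if $\pi\circ\ell$ is constant on the closed interval between $s$ and $t$. This is an equivalence relation with convex classes, and it is externally definable by Lemma \ref{ext}.

\begin{lemma}\label{arc}
The linear order $A=J/{\sim}$ is isomorphic to $[0,1]$, and the map $\alpha:A\to C$ induced by $\pi\circ\ell$ is continuous.
\end{lemma}
\begin{proof}
Since there are no jumps, no two classes are adjacent, and both one-sided limits of $\alpha$ at a class equal its value there. Thus $A$ is dense and $\alpha$ is continuous.

Fix a $(1/k)$-partition of $J$ for each $k$. Any two inequivalent points are separated by one of the countably many cuts which arise from these partitions. For each two such cuts choose a point between them, if there is one. Because $A$ is dense, the classes of the chosen points form a countable dense subset of $A$.

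Suppose that $A$ is the disjoint union of an initial segment with no maximum and a final segment with no minimum, where one of them may be empty. The first has a countable cofinal subset and the second a countable coinitial subset. Since $J$ is definable, saturation gives a point of $J$ strictly between the two segments, which is absurd. So $A$ is complete and has endpoints, and hence it is isomorphic to $[0,1]$.
\end{proof}

\subsection{The equality of dimensions}

\begin{proof}[Proof of Theorem \ref{dim}(1)]
Take $\ell_1,\ldots,\ell_r$ from Lemma \ref{product}, and the corresponding $\alpha_i:A_i\to C$ from Lemma \ref{arc}. Glue $A_1,\ldots,A_r$ end to end to form a compact real interval $I$. Let $\CI$ be the structure on $I$ consisting of all relations whose pullbacks to the products of the $J_i$ are externally definable. By Lemma \ref{unif}(1), these are all the definable sets of $\CI$. By Lemma \ref{unif}(3) and the completeness of $I$, the structure $\CI$ is o-minimal.

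Let $B=A_1\times\cdots\times A_r$ and define $F:B\to C$ by
\[
F(u_1,\ldots,u_r)=\alpha_1(u_1)\cdots\alpha_r(u_r).
\]
The map $F$ is continuous and its image has interior. By Lemma \ref{ext}, the relation $F(u)=F(u')$ is definable in $\CI$. The fibres of $F$ are compact, so each has a lexicographically least element. These elements form an $\CI$-definable set which $F$ maps bijectively onto $F(B)$.

Decompose this set into cells. Each cell is a $\sigma$-compact manifold, so by Baire's theorem some cell $Y_0$ has a compact subset whose image has interior. On this compact subset $F$ is an embedding. By invariance of domain, $Y_0$ has dimension $d$ and $F|Y_0$ is a homeomorphism onto an open set $O\sub C$. Composing its inverse with a coordinate projection, we obtain a homeomorphism $\theta$ from $O$ onto an open subset $O'$ of $I^d$.

\smallskip
\emph{The lower bound.} Choose an open box $U_1\times\cdots\times U_d\sub O'$. For $l\leq d$ and $u\in U_l$, consider the set of all $z\in\pi^{-1}(O)$ such that the $l$-th coordinate of $\theta(\pi(z))$ equals $u$. By Lemma \ref{ext}, these sets are fibres of finitely many externally definable sets, so they form a uniform family. This family has depth at least $d$. Hence $\dpr G\geq d$.

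\smallskip
\emph{The upper bound.} The set $B'=F^{-1}(O)$ is nonempty and open in $B$. The map $h=\theta\circ F:B'\to O'$ is continuous, surjective and definable in $\CI$. Work in a saturated extension of $\CI$, over parameters which define $h$. We claim that some generic point $u$ of $B'$ has $\dim h(u)=d$.

If not, then by compactness there is a definable set of dimension less than $d$ which contains $h(u)$ for every generic $u$. Its preimage is dense in $B'$. Since $h$ is continuous and surjective, that set is dense in $O'$. This is impossible in an o-minimal structure, and the claim follows.

By exchange, we can extend $h(u)$ to a basis of the definable closure of $u$ by adding $r-d$ coordinates of $u$. Over these coordinates, $h(u)$ still has dimension $d$. So there is a slice of $B'$, obtained by fixing $r-d$ coordinates, whose image under $h$ has interior. The existence of such a slice is a first-order statement, so it holds in $\CI$.

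Lift the fixed coordinates to points $t_i\in J_i$. Let $Z\sub G$ be the product $\ell_1(J_1)\cdots\ell_r(J_r)$ with the corresponding $r-d$ factors replaced by the points $\ell_i(t_i)$. Then $Z$ is the image of a definable subset of $M^d$ under a definable map, and $\pi(Z)$ has interior. By (\ref{dom}), $\dpr G=\dpr Z\leq d$.
\end{proof}

\begin{note*}
Skolem functions were used only in Lemma \ref{product}, and only for families of subsets of the coordinate projections of $X$. In an arbitrary o-minimal structure, Theorems 1 and 3 of \cite{EPR} allow us to place $X$ in a product of group-intervals, and these have definable choice \cite[Section 4]{EPR}. So for fsg groups in arbitrary o-minimal structures we also get a proof of the equality of dimensions, and of the count of torsion points, which does not use cohomology.
\end{note*}

\subsection{An example without Skolem functions}\label{example}

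\begin{proof}[Proof of Theorem \ref{dim}(2)]
Consider three ordered $\mathbb Q$-vector spaces $V_1,V_2,\Gamma$, each with a distinguished positive element $1$. Add surjective linear maps $v_i:V_i\to\Gamma$ which preserve $\leq$ and $1$ and have nonzero kernels. For instance, let $\Gamma=\mathbb Q$ and let each $V_i$ be $\mathbb Q^2$, ordered lexicographically and mapped to its first coordinate.

The theory of this structure eliminates quantifiers. Indeed, a quantifier-free condition on $x\in V_i$ is a disjunction of conjunctions of conditions $x\mathrel{\square}a$ and $v_i(x)\mathrel{\square}\beta$, with $\square\in\{<,=,>\}$. Each of these defines a nonempty convex set. Finitely many convex sets have a common point exactly when every two of them do, and this is decided by comparing the terms $a$, $v_i(a)$ and $\beta$. A variable in $\Gamma$ is eliminated in the same way. So the definable subsets of each sort are finite unions of convex sets. Placing the three sorts one after another, we obtain a weakly o-minimal theory.

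In a saturated model, let $S_1,S_2,S$ be the intervals $[0,1)$ of $V_1,V_2,\Gamma$, with addition modulo $1$. Each $v_i$ induces a surjective homomorphism $\bar v_i:S_i\to S$. Let
\[
G=\{(x,y)\in S_1\times S_2:\bar v_1(x)=\bar v_2(y)\}.
\]
This subset of $M^2$ contains $\ker\bar v_1\times\ker\bar v_2$, a product of two infinite sets. Hence $\dpr G=2$. Let $\st:G\to\RR/\ZZ$ send $(x,y)$ to the standard part of $\bar v_1(x)$. It is a surjective homomorphism whose kernel is type-definable, so $G^{00}\sub\ker\st$.

For a real number $a\in[0,1)$, let $p_a(x,y)$ say the following: $v_1(x)$ and $v_2(y)$ are equal to an element $\gamma$ which is smaller than every rational $q>a$, and which is greater than every element of $\Gamma$ in our model that lies below all these rationals. Such a $\gamma$ is not in the model, so its cut determines the cuts of $x$ and of $y$. By quantifier elimination, $p_a$ is a complete global type in $G$. It is finitely satisfiable in the points $(q,q)$ with $q$ rational.

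Translation by $g$ sends $p_a$ to $p_{a+\st(g)}$, with the index taken modulo $1$. Therefore $G$ has fsg, and $\ker\st$ fixes $p_0$. A global type concentrates on a single coset of $G^{00}$, so its stabilizer is contained in $G^{00}$. Thus $G^{00}=\ker\st$ and $G/G^{00}\cong\RR/\ZZ$.
\end{proof}

\section{Appendix: A linear order on interpretable sets}

\begin{lemma}\label{order}
In a weakly o-minimal theory, every interpretable set carries a definable linear order.
\end{lemma}
\begin{proof}
By induction on $k$ we define a linear order $\prec$ on the collection of all definable subsets of $M^k$, whose restriction to each definable family is definable. The lemma follows by applying this to the classes of a definable equivalence relation.

For $k=0$ let $\emptyset\prec M^0$. For definable $D,D'\sub M\times M^k$, put $D\prec D'$ if there is $t\in M$ such that $D_t\prec D'_t$ and $D_s\preceq D'_s$ for all $s<t$. This is definable in families. Given finitely many definable sets, weak o-minimality partitions $M$ into finitely many convex pieces, on each of which the order relations among their fibres are constant. The relation $\prec$ compares the given sets lexicographically along these pieces, so it is a linear order.
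\end{proof}

\end{document}
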